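\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\S{{\mathcal S}}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\dep{\mathrm{dep}}
\newcommand\Ot{\widetilde O}

\title{Cyclic permutations avoiding a monotone pattern of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $d\ge2$, the number of $n$-cycles with no
decreasing subsequence of length $d+1$ is
$d^{2n}\exp(-\Theta(n^{1/3}))$, and that the same is true for increasing
subsequences. The main tool is a determinant giving the probability that
random local changes turn a permutation into a single cycle.

As applications, we show that Gessel's theorem on P-recursiveness fails
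for cycles for every $d$, and that a typical such cycle has maximum
displacement of order $n^{2/3}$ from the corresponding diagonal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The study of the cycle structure of pattern-avoiding permutations began
with fixed points. Robertson, Saracino and Zeilberger \cite{RSZ} found
that they are equidistributed on 321- and 132-avoiding permutations, and
Elizalde and Deutsch \cite{ED} generalized this result by means of a
bijection on Dyck paths. Long cycles are much harder to control. In 2007
Stanley asked for the number $c_n(\tau)$ of cyclic permutations of
length $n$ that avoid a pattern $\tau$ of length 3, and the question is
still open (see \cite{BC,La2}). Formulas are known for all but one of
the pairs of such patterns \cite{AE,BC}. For a single monotone pattern,
the growth rate has been shown to be at least $2.6$ for $123$
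\cite{AGL}, and at least $3.141$ for $321$ \cite{La1}.

For a monotone pattern of length $d+1$, the number of all avoiding
permutations has order $d^{2n}n^{-(d^2-1)/2}$ by a theorem of Regev
\cite{Reg}, and it is P-recursive by a theorem of Gessel \cite{Ges}. One
might expect about one in $n$ of them to be cyclic. We show that the
proportion is far smaller, with an exponent that depends neither on the
length nor on the direction of the pattern. Let $\cyc(\pi)$ be the
number of cycles of $\pi$, and $\S_n(\tau)$ the set of $\tau$-avoiding
permutations of length $n$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $\tau$ be $12\cdots(d+1)$ or $(d+1)\cdots21$. There
are constants $c,C>0$ such that, for all large $n$,
$$d^{2n}e^{-Cn^{1/3}}\le c_n(\tau)\le
\#\{\pi\in\S_n(\tau):\cyc(\pi)\le cn^{2/3}\}\le d^{2n}e^{-cn^{1/3}}.$$
\end{theorem}

Section~\ref{sec:short} gives the upper bound, by showing that short
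cycles are difficult to avoid. In Section~\ref{sec:constr} we construct
many avoiding permutations in which a small drift rules out short
cycles, and we attach a Markov chain $P$ to each of them. The properties
of $P$ are the subject of Section~\ref{sec:prop}, and they are used in
Section~\ref{sec:lower} to obtain the lower bound.
Section~\ref{sec:cons} contains the applications.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $d\ge2$, and put $\delta=(d+1)\cdots21$ and $\iota=12\cdots(d+1)$.
The letters $c$ and $C$ denote positive constants that depend only on
$d$ and may change from line to line. We assume that $n$ is large.

All words are over the alphabet $[d]=\{1,\dots,d\}$. The \emph{content}
of a word records how many times each letter occurs. For words $x,y$ of
length $n$, let $X_l(i)$ and $Y_l(i)$ count the letters $l$ in the first
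$i$ positions of $x$ and $y$. The differences $H_l=X_l-Y_l$ are called
\emph{heights}. If $x_i=y_j=l$ and $X_l(i)=Y_l(j)$, we say that there is
a \emph{step} from $i$ to $j$, which \emph{reads} the letter $l$ of $x$
at $i$.

When $x$ and $y$ have the same content, the steps form a permutation
$\sigma_{x,y}$. The permutations obtained in this way are the unions of
$d$ increasing subsequences, that is, the elements of $\S_n(\delta)$.
This encoding is standard, and it is used in \cite{HRS} to describe a
typical element of $\S_n(\delta)$. For $d=2$, pairs of equal content
with $H_1\ge0$ are just Dyck paths: make step $2i-1$ an up-step if
$x_i=1$, and step $2i$ an up-step if $y_i=2$.

Let $\rho(i)=n+1-i$. Then $\S_n(\iota)$ consists of the permutations
$\rho\sigma_{x,y}$. Writing $x^*,y^*$ for the reversed words, we have
\begin{equation}\label{square}
(\rho\sigma_{x,y})^2=\sigma_{x^*,y^*}\,\sigma_{x,y}.
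\end{equation}
The heights of $(x^*,y^*)$ are denoted by $H^*_l$.

Deleting all the entries in some cycles of a permutation, and
standardizing, preserves both avoidance and the remaining cycles. The
following lemma will let us restore the length afterwards.

\begin{lemma}\label{pad}
Let $2\le n'\le n$. The cyclic elements of $\S_{n'}(\delta)$ inject into
those of $\S_n(\delta)$. For even $n'$, the cyclic elements of
$\S_{n'}(\iota)$ that interchange the two halves of $[n']$ inject into
the cyclic elements of $\S_n(\iota)$.
\end{lemma}

\begin{proof}
For $\delta$, repeatedly append a new maximum and exchange the last two
entries. For $\iota$, if $n$ is odd, first insert a fixed point in the
middle and exchange it with the entry on its right. Then repeatedly
prepend a new maximum, append a new minimum, and exchange the first two
entries. Each operation is injective, and it adds a cycle and then
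merges it with the old one. No new entry lies in a subsequence of length
3 that is monotone in the forbidden direction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short cycles}\label{sec:short}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section all letters of $x$ and $y$ are independent and uniform,
so the first halves of $x,y,x^*,y^*$ are independent. For $\tau=\delta$,
a \emph{closed orbit} is a cycle formed by steps of $(x,y)$. For
$\tau=\iota$, it is a cycle formed alternately by steps of $(x,y)$ and
of $(x^*,y^*)$. If the contents agree, let $\pi$ be $\sigma_{x,y}$ or
$\rho\sigma_{x,y}$, respectively. By (\ref{square}), distinct closed
orbits inside $[1,n/2]$ give distinct cycles of $\pi$.

\begin{lemma}\label{short}
There are constants $K,g_0,c$ with the following property. Fix the first
$t$ letters of $x,y,x^*,y^*$, and let $g$ be the maximum of $g_0$ and
all the $|H_l(t)|$ and $|H_l^*(t)|$. If $t+2Kg\le n/2$, then with
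probability at least $c$ there are at least $c\sqrt g$ closed orbits
inside $(t,t+2Kg]$.
\end{lemma}

\begin{proof}
We treat $\iota$. For $\delta$, omit everything starred, also in the
definition of $g$. We choose $K$ large, and then $g_0$ large.

First expose the letters up to $t'=t+Kg$. From now on heights are
evaluated at $t'$, and $h$ is their largest absolute value. By the
central limit theorem there is $c_1=c_1(d)>0$ such that, with
probability at least $1/2$, no height has changed by more than $g/2$,
and
\begin{equation}\label{generic}
\Big|\sum_{l\in A}H_l+\sum_{l\in A'}H^*_l\Big|\ge c_1\sqrt{Kg}
\qquad(\emptyset\ne A\subsetneq[d],\ A'\subseteq[d]).
\end{equation}
Assume this. Then $h$ is large, and $g/(2g_0)\le h\le2g$.

List the letters as $l_1,\dots,l_d$ by decreasing $H_l$, and as
$l_1^*,\dots,l_d^*$ by decreasing $H_l^*$. We look for orbits with
itinerary $l_1,l_1^*,\dots,l_d,l_d^*$. The sequence
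$p_j=d\sum_{i\le j}(H_{l_i}+H^*_{l^*_i})$ is concave. Since each list of
heights has sum zero, $p_0=p_d=0$ and $p_1,p_{d-1}\ge h$. Hence
$p_j\ge h$ for $0<j<d$.

Let $J'=(t',t'+6d^2h]$, and let $J$ be the interval of length
$\lfloor h/2\rfloor$ that starts at its midpoint. Cut $J'$ into blocks
of lengths between $h^{1/4}$ and $2h^{1/4}$, so that $J$ is a union of
blocks. By the inequalities of Kolmogorov and Chernoff, with probability
at least $1/2$ all letter counts along $J'$ stay within $C_1\sqrt h$ of
linear growth with slope $1/d$, where $C_1=C_1(d)$, and all letter
frequencies in blocks are at least $1/(2d)$. For such an outcome,
condition on $y,y^*$ and on the contents of the blocks of $x,x^*$.

However the blocks are arranged, a step with letter $l$ now has
displacement $dH_l+O(\sqrt h)$, or $dH^*_l+O(\sqrt h)$, with constants
independent of $K$. Consider an orbit that starts at $u$ in the middle
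third of $J$ and follows the itinerary. It stays in $J'$, it reads $x$
inside $J$ only at its first step, and it ends at $u+O(\sqrt h)$. For
$K$ large, (\ref{generic}) shows that it never reads the same block
twice. Exposing blocks as they are needed, we see that each $u$ follows
the itinerary with probability at least $(2d)^{-2d}$. So, with
probability at least $c$, at least $ch$ points $u$ do.

Now let $\mathcal F$ consist of all the information about the first
$t+2Kg$ letters except for the order of the letters of $x$ inside $J$.
Put $l=l_1$. Call an integer $r$ \emph{usable} if the orbit starting at
the position of the $r$-th letter $l$ of $y$ follows the rest of the
itinerary inside $J'$, without reading $x$ inside $J$, and ends at a
point $e(r)$ of the middle half of $J$ with
$$\big|r-\E[X_l(e(r))\mid\mathcal F]\big|\le C\sqrt h .$$
This depends only on $\mathcal F$, and $e$ is injective. Taking
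$r=X_l(u)$ above, we find that with probability at least $c$ there are
between $ch$ and $h$ usable integers, and the frequency of $l$ in $J$
lies in $[1/(2d),1-1/(2d)]$.

Fix such an $\mathcal F$. For usable $r$, let $B_r$ be the event that
the $r$-th letter $l$ of $x$ is at $e(r)$. Distinct events $B_r$ give
distinct closed orbits. The positions of $l$ in $J$ form a uniform
subset of given size, so Stirling's formula gives
$$ch^{-1/2}\le\Prob(B_r)\le Ch^{-1/2},\qquad
\Prob(B_r\cap B_{r'})\le Ch^{-1/2}|e(r)-e(r')|^{-1/2}.$$
The number of these events that occur thus has mean at least $c\sqrt h$
and second moment at most $Ch$. The Paley--Zygmund inequality finishes
the proof.
\end{proof}

\begin{proposition}\label{upper}
Let $g_0\le G\le n/(8K)$. With probability at most $e^{-cn/G}$, the
words have the same content, all heights are at most $G$ in absolute
value, and $\cyc(\pi)\le cn/\sqrt G$.
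\end{proposition}

\begin{proof}
Apply Lemma~\ref{short} to consecutive intervals, starting at $0$, until
we pass $n/4$ or find $g>G$. If an interval with parameter $g\le G$
contains $M$ closed orbits, then, given the past,
$$\E\, e^{-M/\sqrt G}\le e^{-c_2\sqrt{g/G}}\le e^{-c_2g/G}$$
for some constant $c_2>0$. Therefore $\exp\sum(c_2g/G-M/\sqrt G)$, with
the sum over all the intervals, has mean at most 1. On the event in
question, $\sum g\ge n/(8K)$ and $\sum M\le cn/\sqrt G$. Take $c$ small
and use Markov's inequality.
\end{proof}

By the maximal form of Hoeffding's inequality,
\begin{equation}\label{high}
\Prob(\text{some height exceeds $G$ in absolute value})\le4d\,e^{-G^2/(2n)}.
\end{equation}
Taking $G=n^{2/3}$ here and in Proposition~\ref{upper} proves the upper
bound in Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The construction}\label{sec:constr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

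We handle both patterns at once. For $\delta$, let $N=n$ and take one
copy of $[N]$. For $\iota$, let $N=\lfloor n/2\rfloor$ and take two
copies. The copies are called \emph{sheets}, and their elements
\emph{sites}. The \emph{next} sheet is the other one if there are two,
and the same one otherwise. In formulas a site stands for its position.

A \emph{system} assigns to each sheet two words $x,y$ of length $N$, all
words having the same content. For a site $u$, let $f_l(u)$ be the first
site $j$ of the next sheet with $Y_l(j)=X_l(u)$, each count being taken
on the sheet of its argument. The system defines the permutation
$\pi(u)=f_{x_u}(u)$ of the sites. With one sheet, $\pi$ avoids $\delta$.
With two, number the second sheet as $2N,2N-1,\dots,N+1$. Then $\pi$
interchanges the halves of $[2N]$, and on each half it is a union of $d$
decreasing sequences, so it avoids $\iota$.

We write $\Ot(\cdot)$ for bounds that hold up to a fixed power of
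$\log N$. An event is \emph{negligible} if its probability is
$O(N^{-a})$ for every $a$.

\subsection*{Drift}
Define the \emph{depth} $\dep(u)=\min(u,N-u)$, and put
$$h(u)=\Big(\frac{u(N-u)}N\Big)^{2/3},\qquad
T(u)=\frac1d\int_0^u\frac{\mathrm dv}{h(v)}.$$
Then $h\asymp\dep^{2/3}$, $h'=O(h^{-1/2})$ and $T(N)=O(N^{1/3})$. Fix
distinct nonzero integers $s_1,\dots,s_d$ with sum zero, and let
$s=\max|s_l|$. For a large constant $\kappa$, define
$$Y^0_l(u)=\frac ud-\kappa s_l\int_0^u\frac{\mathrm dv}{\sqrt{h(v)}},
\qquad X^0_l(u)=Y^0_l(u)+s_lh(u).$$
Note that $\sum_lX_l^0(u)=\sum_lY_l^0(u)=u$. A system has \emph{width}
at most $w$ at $u$ if all the $|X_l(u)-X_l^0(u)|$ and
$|Y_l(u)-Y_l^0(u)|$ are at most $w\sqrt{h(u)}$. It is \emph{narrow} if
it has width at most 3 at all sites of depth at least $N^{0.06}$.

\begin{lemma}\label{drift}
There are constants $\kappa,C_0$ such that, in a narrow system,
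$$h(u)^{-1/2}\le T(f_l(u'))-T(u)-s_l\le C_0\,h(u)^{-1/2}$$
for every letter $l$, whenever $\dep(u)\ge N^{0.07}$ and $|u'-u|\le1$.
\end{lemma}

\begin{proof}
Let $h=h(u)$. Within distance $O(h)$ of $u$, the slope of $Y_l^0$ is
$1/d-(\kappa s_l+o(1))h^{-1/2}$. So $Y^0_l(j)=X^0_l(u)$ at a point
$$j=u+ds_lh+(\kappa d^2s_l^2+o(1))\sqrt h,$$
and narrowness gives $|f_l(u')-j|\le7d\sqrt h$. The middle expression in
the statement is therefore $(\kappa ds_l^2+O(1))h^{-1/2}$. For large $N$
the implied constant does not depend on $\kappa$, so a large $\kappa$
works.
\end{proof}

Call a site \emph{inner} if its depth is at least $N^{0.08}$. A
\emph{walk} with letters $l_1,l_2,\dots$ is a sequence of sites
$u_t=f_{l_t}(u'_{t-1})$, where $u'_{t-1}$ is equal or adjacent to
$u_{t-1}$ on the same sheet. With $h=h(u_0)$, its \emph{level} and
\emph{phase} are
$$a_t=s_{l_1}+\dots+s_{l_t},\qquad
\theta_t=\sqrt h\,\big(T(u_t)-T(u_0)-a_t\big).$$
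Consider walks of $O(h^{0.49})$ steps from a fixed inner site, in narrow
systems. They move a distance $o(h^{3/2})$, so $h(\cdot)\sim h$ along
them. By Lemma~\ref{drift}, their phases are $o(\sqrt h)$, and they have
the following properties.
\begin{itemize}
\item[(W1)] Each step increases the phase by an amount in $[1/2,2C_0]$.
\item[(W2)] Sites of such walks at distance at most $h$ have the same
level. Sites with the same level and phases $\theta,\theta'$ are at
distance $(d+o(1))\sqrt h\,|\theta-\theta'|$.
\item[(W3)] The sites of a single walk are more than $\sqrt h/2$ apart.
\end{itemize}

\subsection*{Cells}
Let $\omega=\sqrt2/\lfloor\log^4N\rfloor$. Take the real numbers of
depth at least $N^{0.05}$ at which $T\in\omega\mathbb Z$, and round them
to even integers. We call these the \emph{grid points}. Their spacing
has order $h/\log^4N$. A \emph{cell} is a nonempty set consisting of all
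systems with prescribed values of the $X_l$ and $Y_l$ at the grid points
and at $N$, where we require width at most 1 at the grid points.

\begin{lemma}\label{cells}
The cells together contain at least $d^{2n}e^{-Cn^{1/3}}$ systems.
\end{lemma}

\begin{proof}
Prescribe the letters up to the first grid point so that the counts
there are within $O(1)$ of $X^0_l$ and $Y^0_l$. Choose the letters up to
the last grid point independently and uniformly, and divide this range
into $O(N^{1/3})$ intervals of length comparable to the local value of
$h$. The slopes of $X^0_l$ and $Y^0_l$ are $1/d+O(h^{-1/2})$. Suppose
that the width is at most $1/2$ at the start of an interval. By
Donsker's theorem and the full support of Brownian motion, with
probability at least $c$ it stays at most 1 and is at most $1/2$ at the
end. The bound is uniform because the rescaled target functions are
uniformly Lipschitz. At the last grid point the contents differ by
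$o(N^{0.05})$, so the remaining letters can be prescribed to make them
equal. Only $O(N^{0.05})$ letters have been prescribed.
\end{proof}

From now on we fix a cell and choose a system uniformly from it. The
subwords between consecutive grid points are then independent uniform
arrangements of given contents, with letter frequencies
$1/d+O(h^{-1/2}\log^4N)$. Call a system \emph{regular} if, at every $i$
of depth at least $N^{0.06}$, it has width at most 2 and satisfies
\begin{equation}\label{reg}
\Big|X_l(j)-X_l(i)-\frac{j-i}d\Big|\le\sqrt{|j-i|}\,\log^5N
\qquad(|j-i|\le h(i)),
\end{equation}
together with the same bound for $Y_l$. By Hoeffding's inequality for
sampling without replacement \cite{Hoe}, the count of a letter in $r$
consecutive positions between two consecutive grid points is within
$\sqrt r\log N$ of its mean, outside a negligible event. It follows that
irregularity is negligible.

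We will often condition on partial information. Let $b$ be either
$\log^{40}N$ or the function $h^{1/3}$. Cut the intervals between grid
points into \emph{blocks} of the form $(2p,2q]$, with lengths between
$b/2$ and $2b$. The \emph{$b$-outline} of a system is what remains when
we forget the order of the letters of $x$ inside each block. Given the
$b$-outline of a regular system, the blocks are independent uniform
arrangements, with letter frequencies
\begin{equation}\label{freq}
1/d+O(b^{-1/2}\log^5N),
\end{equation}
and every arrangement gives a narrow system.

\subsection*{Switches}
A \emph{switch} is a pair of sites $\{2r-1,2r\}$ of one sheet with
$x_{2r-1}\ne x_{2r}$. To \emph{flip} it is to exchange these two
letters, which exchanges $\pi(2r-1)$ and $\pi(2r)$. Flip each switch
independently with probability $1/2$, and let $P$ be the expectation of
the resulting permutation matrix. Thus $P$ is doubly stochastic. The
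Markov chain $P$ goes from $u$ to $\pi(u')$, where $u'$ is a uniform
element of the switch containing $u$ if there is one, and $u'=u$
otherwise. Its trajectories are walks.

The communicating classes of $P$ will simply be called \emph{classes}.
They are the unions of cycles of $\pi$ that are linked by switches.
Write $P_A$ for the restriction of $P$ to a class $A$, and let
$z=1-N^{-4}$. The next lemma is a form of the BEST theorem on Eulerian
circuits \cite{AB}.

\begin{lemma}\label{det}
With the product taken over the cycles $\gamma$ after the random flips,
$$\det(I-zP)=\E\prod_\gamma(1-z^{|\gamma|}).$$
Moreover, $\det(I-zP_A)\le1/e$ for every class $A$, and $A$ becomes a
single cycle with probability at least $\det(I-zP)$.
\end{lemma}

\begin{proof}
Each flip adds a fixed matrix of rank one to the permutation matrix. The
determinant is therefore affine in each of the independent flips, and
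this proves the identity. It holds for all values of $z$, and also for
$P_A$. In particular $0<\det(I-zP_A)\le2N(1-z)\le1/e$, and so
$\det(I-zP)\le\det(I-zP_A)$.

Let $\nu=|A|$. Dividing the identity by $1-z$ and letting $z\to1$, we
see that $A$ becomes one cycle with probability
$p=\nu^{-1}\prod(1-\lambda)$, where $\lambda$ runs over the eigenvalues
of $P_A$ other than 1. A unit eigenvector $\phi$ for $\lambda$ has sum
zero, so two of its coordinates differ by at least $\nu^{-1/2}$. Joining
them by a path and applying Cauchy--Schwarz,
$$|1-\lambda|\ge\mathrm{Re}(1-\lambda)
=\frac12\sum_{i,j}P(i,j)|\phi_i-\phi_j|^2\ge\frac1{4\nu^2}.$$
For our value of $z$ this gives
$|1-z\lambda|\le(1+16N^{-2})|1-\lambda|$. Hence
$\det(I-zP_A)\le2\nu(1-z)p\le p$.
\end{proof}

Define
$$\Lambda(\ell)=\sum_{\dep(i)\le\ell}\ \sum_{t\ge1}\frac{z^t}tP^t(i,i).$$
Then $\det(I-zP)=e^{-\Lambda(N)}$. By Lemma~\ref{det}, at most
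$\Lambda(\ell)$ classes consist only of sites of depth at most $\ell$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of $P$}\label{sec:prop}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our main goal here is to show that $\Lambda(N)$ is much smaller than
$N^{1/3}$. Short returns are excluded by (W3). Long returns will be
controlled by showing that two trajectories of $P$ seldom meet.

Let $m=2\lfloor\log^{10}N\rfloor$. For $w\in[d]^t$, write
$f_w=f_{w_t}\circ\dots\circ f_{w_1}$.

\begin{lemma}\label{perturb}
In a regular system, let $u$ be inner, $w\in[d]^m$, and
$u_t=f_{w_1\cdots w_t}(u)$. Let $v_0=u,v_1,\dots,v_m$ be sites on the
same sheets as the $u_t$, with $|v_t-u_t|\le h(u)/2$ and
$Y_{w_t}(v_t)=X_{w_t}(v_{t-1})+e_t$. If $E=1+\max|e_t|$, then
$$v_m-u_m=d(e_1+\dots+e_m)+\Ot(\sqrt E).$$
\end{lemma}

\begin{proof}
Put $D_t=v_t-u_t$ and $D=\max|D_t|$. By (\ref{reg}),
$D_t-D_{t-1}=de_t+\Ot(\sqrt D)$. Summing gives $D\le dmE+\Ot(\sqrt D)$,
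so $D=\Ot(E)$. Summing again gives the result.
\end{proof}

Call a system \emph{spreading} if it is regular and, for every inner $u$
and every $j$, we have $f_w(u)=j$ for at most a fraction $h(u)^{-0.4}$
of the words $w\in[d]^m$.

\begin{lemma}\label{spread}
The system is spreading with probability $1-O(N^{-10})$.
\end{lemma}

\begin{proof}
Fix $u$, and put $h=h(u)$. The sites of level $a$ on walks of at most
$m$ steps from $u$ lie in the \emph{window}
$$J_a=\{j:|T(j)-T(u)-a|\le2C_0mh^{-1/2}\},\qquad|a|\le sm,$$
which has length $\Ot(\sqrt h)$. Call $a$ \emph{free} if $J_a$ is at
distance more than $h^{0.9}$ from the grid. If two distinct levels
$a,a'$ were not free, we would have
$$\big|(a-a')\lfloor\log^4N\rfloor-r\sqrt2\,\big|=\Ot(h^{-0.1})$$
for an integer $r$. This is impossible, because
$|p-r\sqrt2|\ge c/|p|$ for integers $p\ne0$. So all levels but at most
one are free.

For a word $w$, consider the steps of its walk that leave from level $a$
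on the sheet of $u$. Let $V_a(w)$ be the number of these with letter 1
minus the number with letter 2. The vector
$V(w)=(V_a(w))_{a\text{ free}}$ depends only on $w$. We claim that, for
uniform $w$, each value of $V(w)$ has negligible probability.

Split $w$ into $m/2$ consecutive pairs. The levels at which the pairs
start form a random walk with bounded, centered, nondegenerate
increments. Outside a negligible event it visits at least $\log^3N$
levels. At each first visit, the pair is $12$ or $21$ with probability
$2/d^2$. So, outside a negligible event, such pairs start from at least
$\log^2N$ different levels. Now condition on $w$ up to the order inside
these pairs. Reversing a pair that starts at level $a$ changes $V$, up
to sign, by $2\mathbf e_a$ if there are two sheets, and by
$2\mathbf e_a-\mathbf e_{a+s_1}-\mathbf e_{a+s_2}$ if there is one. Here
the $\mathbf e_a$ are the unit vectors. For different $a$ these changes
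are linearly independent, and omitting one coordinate lowers their rank
by at most one. Each value of $V$ thus has conditional probability at
most $2^{1-\log^2N}$, as claimed.

Let $q$ be a large constant, and let $w^0,\dots,w^q$ be independent
uniform words. An affine space of dimension at most $q$ contains at most
$(2m+1)^q$ possible values of $V$. By the claim, the vectors
$V(w^j)-V(w^0)$, $1\le j\le q$, are linearly independent outside a
negligible event. Fix words for which they are, and choose $q$ free
levels on which these vectors form an invertible matrix $M$. Its entries
are integers bounded by $2m$, so $\|M^{-1}\|=\Ot(1)$.

The $q$ chosen windows lie in different intervals of the grid. Condition
on everything except the following: for the word $x$ on the sheet of
$u$, in these $q$ intervals but outside the windows, we forget which of
the letters from $\{1,2\}$ are equal to 1. Let $\xi_a$ be the value of
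$X_1$ just before $J_a$. Suppose that the conditioning is compatible
with a regular system. Then the $\xi_a$ are independent translates of
hypergeometric variables with variance at least $ch^{0.9}$. So each
value of the vector $\xi$ has probability $O(h^{-0.45q})$.

Suppose that two regular systems, compatible with the conditioning and
having values $\xi$ and $\xi+\Delta$, both satisfy
$f_{w^0}(u)=\dots=f_{w^q}(u)$. On a chosen window $J_a$, their counts
$X_1$ and $X_2$ differ by $\Delta_a$ and $-\Delta_a$. All other counts
on the windows agree. Lemma~\ref{perturb} gives
$\|M\Delta\|=\Ot(\sqrt{1+\|\Delta\|})$, and hence $\|\Delta\|=\Ot(1)$.
So only $\Ot(1)$ values of $\xi$ allow these equalities.

Let $Q$ be the largest fraction of words that send $u$ to one site, and
set $Q=0$ for irregular systems. We have shown that
$\E\,Q^{q+1}=\Ot(h^{-0.45q})$. Therefore
$\Prob(Q>h^{-0.4})=\Ot(h^{0.4-0.05q})$, which is $O(N^{-11})$ for large
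$q$. Now sum over $u$.
\end{proof}

In the next two lemmas, $i$ is a site of depth at least $2N^{0.08}$,
$h=h(i)$, and $k$ is an integer with $k\asymp h^{0.49}$. Let $U$ and
$U'$ be trajectories of $P$ from $i$, independent given the system.
Probabilities refer to both the system and the trajectories. In a narrow
system, call a time $t\le2k$ \emph{near} if, for some $r\le2k$, the
levels of $U_r$ and $U'_t$ differ by at most $sm$ and their phases by at
most $3C_0m$. In other systems no time is near.

\begin{lemma}\label{near}
The expected number of near times is $\Ot(kh^{-1/6})$. Outside a
negligible event, every run of consecutive near times has length
$\Ot(1)$.
\end{lemma}

\begin{proof}
Condition on the $h^{1/3}$-outline, which we may assume is that of a
regular system. Run the trajectories in rounds. If they are in the same
block, both make a step. Otherwise one with the smaller phase makes a
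step. A block is exposed when a step is made from it. Possible sites in
one block have phases that differ by $o(1)$. Hence, by (W1), no block is
used in two different rounds. The two phases always differ by at most
$2C_0$, and after $O(k)$ rounds both trajectories have made more than
$2k$ steps.

Let $D$ be the difference of the two levels. Its increments are bounded
by $2s$. By (\ref{freq}), their conditional means are at most
$\beta=\Ot(h^{-1/6})$ in absolute value. Their conditional second
moments are at least $c$. This is clear when one trajectory moves, since
$s_l\ne0$. When both move, they use different letters with probability
at least $1/4-o(1)$, even from the same site, since that site belongs to
a switch with probability $1-1/d+o(1)$.

If $t$ is near, then (W1) shows that $|D|\le R$ whenever the second
trajectory is at time $t$, for some $R=O(m)$. Let $\psi$ be the
differentiable convex function that equals $D^2$ for $|D|\le R+2s$ and
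is linear on either side. In each round the expected increase of
$\psi(D)$ is at least $c\mathbf 1_{|D|\le R}-O(R\beta)$. After the last
round, $\E\,\psi(D)=O(R\,\E|D|)=O(R\sqrt k+R\beta k)$. The expected
number of rounds with $|D|\le R$ is therefore $\Ot(kh^{-1/6})$.

The same estimate shows that, from any round, $D$ leaves $[-R,R]$ in
expected time $O(R^2)$. By repeated use of Markov's inequality, a stay
of $R^2\log^2N$ rounds is negligible.
\end{proof}

Let $S=\sum_{k\le t<2k}P^t$ and $W(i)=\sum_jS(i,j)^2$. Given the system,
$W(i)$ is the expected number of pairs $r,t\in[k,2k)$ with $U_r=U'_t$.

\begin{lemma}\label{meet}
We have $\E\,W(i)=O(h^{-0.07})$.
\end{lemma}

\begin{proof}
Condition on the $b$-outline for $b=\log^{40}N$. Since $W(i)\le k^2$,
Lemma~\ref{spread} lets us assume that it is the outline of a spreading
system, which we call the \emph{reference} system. Run $U$ up to time
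$2k$, and expose and \emph{mark} the blocks that it visits. Then run
$U'$. A time $t<2k$ is a \emph{contact} if $U'_t$ is in a marked block.
By (W3), each contact accounts for at most one pair with $U_r=U'_t$. A
contact $t\ge m$ is \emph{new} if none of $t-m,\dots,t-1$ is a contact.

Condition on the history up to the arrival at $u=U'_{t-m}$. By (W3),
$U'$ does not return to its own earlier blocks. So, by (\ref{freq}), the
probability that its next $m$ steps leave from unmarked blocks and have
prescribed letters $w$ is at most $(1/d+o(1/m))^m\le2d^{-m}$. In that
case Lemma~\ref{perturb}, with $E=O(b)$, shows that $U'_t$ is within
$\Ot(1)$ of $f_w(u)$ as computed in the reference system. By (W1) and
(W2), only $O(m)$ marked blocks can be reached from $u$ in $m$ steps,
and none unless $t-m$ is near. Thus $t$ is a new contact with
conditional probability $\Ot(h^{-0.4})$ if $t-m$ is near, and zero
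otherwise. By Lemma~\ref{near}, the expected number of new contacts is
$\Ot(kh^{-1/6-0.4})$.

Group the contacts into maximal clusters with gaps at most $m$. If $t$
is a contact, then all nonnegative times from $t-m$ to $t$ are near. So,
outside a negligible event, each cluster spans $\Ot(1)$ times. The
cluster containing $0$ then ends before $k$, and every other cluster
begins with a new contact. The lemma follows, because
$0.49-1/6-0.4<-0.07$.
\end{proof}

\begin{proposition}\label{loops}
With probability $1-o(1)$, we have $\Lambda(\ell)\le\ell^{0.31}$ for all
$\ell\ge N^{0.3}$.
\end{proposition}

\begin{proof}
Each site contributes at most $\log(1/(1-z))=4\log N$. So the sites of
depth less than $N^{0.09}$ contribute $\Ot(N^{0.09})$.

For $\ell\ge N^{0.09}$, let $A$ be the set of sites with depth in
$[\ell,2\ell)$, let $A'$ be the set of those with depth in
$[\ell/2,3\ell]$, and let $k=\lfloor(\ell^{2/3})^{0.49}\rfloor$. Suppose
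that the system is regular. By (W3), $P^t(i,i)=0$ for $i\in A$ and
$0<t<4k$. For $t\ge4k$, the coefficient of $P^t$ in
$\sum_{r\ge1}(z^r/r)S^2P^r$ is at least $k^2z^t/t$. The contribution of
$A$ is therefore at most
$$\frac{4\log N}{k^2}\,\sup_r\sum_{i\in A}(S^2P^r)(i,i).$$
Write $1_A$ for the diagonal projection onto $A$. The last sum is the
trace of $(1_AS)(1_{A'}SP^r)$. Since $P$ has operator norm 1, the
Cauchy--Schwarz inequality for the Hilbert--Schmidt norm bounds it by
$$\|1_AS\|_{\mathrm{HS}}\,\|1_{A'}S\|_{\mathrm{HS}}\le\sum_{i\in A'}W(i).$$
By Lemma~\ref{meet}, the expected contribution of $A$ on the event of
regularity is
$$\Ot\big(\ell\cdot(\ell^{2/3})^{-0.98-0.07}\big)=\Ot(\ell^{0.3}).$$
Summing over dyadic ranges, the same bound holds for $\Lambda(\ell)$
when $\ell\ge N^{0.3}$. Apply Markov's inequality at the $O(\log N)$
dyadic values of $\ell$, and use that $\Lambda$ is nondecreasing.
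\end{proof}

We need one more property in order to merge the classes. A \emph{chain}
of length $r$ is a sequence of sites $u_0,\dots,u_r$ such that, for each
$t\ge1$, there is a letter $l_t$ with
$$u_t=f_{l_t}(u_{t-1}),\qquad y_{u_t}=y_{u_t+1}=l_t,\qquad
\{u_t,u_t+1\}\text{ not a switch}.$$

\begin{lemma}\label{chain}
Outside a negligible event, no chain of length $m$ starts at an inner
site.
\end{lemma}

\begin{proof}
Take $b=\log^{40}N$, and this time forget the order inside the blocks of
both $x$ and $y$. As before, we may assume that the remaining data come
from a regular system. Fix $u_0$ and the letters $l_t$, and expose
blocks as they are needed. By (W3), the blocks at and next to $u_t$ have
not been exposed before step $t$.

The site $u_t$ is a prescribed occurrence of $l=l_t$ in a prescribed
block of $y$. If it is the last occurrence in that block, it is followed
by $l$ with probability $1/d^2+o(1)$. Otherwise it is followed by $l$
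with probability $1/d+o(1)$, and we condition on this. With probability
at least $c$, the number of letters of the block that come before its
first $l$ or after its last $l$ is exactly one. The two possibilities
are equally likely, and they give $u_t$ opposite parities. If $u_t$ is
odd, then $\{u_t,u_t+1\}$ is a switch with probability $1-1/d+o(1)$.

In all cases, step $t$ continues the chain with probability at most
$(1-c)/d$. The expected number of chains is thus at most $2N(1-c)^m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From systems to cyclic permutations}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a system \emph{good} if it is regular and satisfies the conclusions
of Proposition~\ref{loops} and Lemma~\ref{chain}. A \emph{swap}
exchanges two adjacent different letters $y_u,y_{u+1}$. It multiplies
$\pi$ by the transposition of $u$ and $u+1$, and it leaves the switches
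unchanged.

\begin{lemma}\label{merge}
In a good system, one can make $O(N^{0.31})$ swaps after which a single
class contains all but $O(N^{0.3})$ sites.
\end{lemma}

\begin{proof}
Call $u$ a \emph{boundary} if $u$ and $u+1$ are in different classes. A
swap at a boundary merges two cycles, so it merges their two classes and
changes no other class. We repeatedly choose a boundary $u$ of largest
depth $\ell$, as long as $\ell\ge N^{0.3}$. We will show by induction
that a swap can then be made at a boundary within $O(kh)=o(\ell)$ of
$u$, where $h=h(u)$ and $k=\lfloor h^{0.49}\rfloor$.

Earlier swaps within $o(\ell)$ of $u$ were made after the largest depth
of a boundary had fallen to $2\ell$ or less. At that moment, all classes
but at most two were unions of original classes lying at depth at most
$3\ell$. So there have been at most $1+\Lambda(3\ell)=O(\ell^{0.31})$
such swaps. This is $o(\sqrt h)$, and the same bound holds at every
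depth, so the system is still narrow.

Suppose that a boundary $v$ has $y_v=y_{v+1}=l$. Then $\pi^{-1}(v)$ and
$\pi^{-1}(v+1)$ are consecutive occurrences of $l$ in a word $x$, and
they lie in different classes. So there is a boundary $v'$ with
$\pi^{-1}(v)\le v'<\pi^{-1}(v+1)$, and it satisfies $f_l(v')=v$.

Iterate this, starting from $u$. If within $k$ steps we reach a boundary
with different letters, we make the swap there. Otherwise, since the two
sites of a switch are always in the same class, we obtain in reverse
order a chain of length $k$ in the current system. By (W3), each earlier
swap is within distance 2 of at most one of its sites. Since
$k\ge\ell^{0.32}$, the chain has $m+1$ consecutive sites that are not
within distance 2 of any swap. At these sites the relevant letters and
counts are the original ones. They form a chain of length $m$ in the
original system, which is a contradiction.

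When the process stops, the sites of depth more than $N^{0.3}+1$ on each
sheet are in one class, and a step from the middle joins the sheets. The
total number of swaps is at most $\Lambda(N)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
At least half of each cell is good. So, by Lemma~\ref{cells}, there are
at least $d^{2n}e^{-Cn^{1/3}}$ good systems. Group the systems into
\emph{families} whose members differ by flips. In each family that has a
good member, fix the swaps given by Lemma~\ref{merge} for that member,
and apply them to the whole family.

A swap either merges two cycles or splits one. It therefore multiplies
$\prod_\gamma(1-z^{|\gamma|})$ by at least $(1-z)^2=N^{-8}$. By the
identity in Lemma~\ref{det}, the matrix $P'$ obtained after the swaps
satisfies
$$\det(I-zP')\ge N^{-O(N^{0.31})}e^{-\Lambda(N)}\ge e^{-N^{0.32}}.$$
By the last part of that lemma, in at least this fraction of the family
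the large class is a single cycle. Delete the other cycles, and apply
Lemma~\ref{pad}. When there are two sheets, every cycle alternates
between them, so the hypothesis of that lemma holds. The result is a
cyclic element of $\S_n(\tau)$.

To recover the permutation $\pi$ of the system from this result, it is
enough to specify the $O(N^{0.3})$ deleted entries and the $O(N^{0.31})$
swaps. Every member of the family is narrow. So, by Lemma~\ref{drift}, at
depth at least $N^{0.07}$ the letter $l=x_u$ is determined by the fact
that $s_l$ is the integer nearest to $T(\pi(u))-T(u)$. Only
$O(N^{0.07})$ letters of $x$ remain, and $x$ and $\pi$ determine $y$.
Each cyclic permutation thus arises at most $e^{N^{0.32}}$ times, and
$$c_n(\tau)\ge d^{2n}e^{-Cn^{1/3}-2N^{0.32}}.\qedhere$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences}\label{sec:cons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

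A sequence is \emph{P-recursive} if it satisfies a nontrivial linear
recurrence with polynomial coefficients. Gessel \cite{Ges} proved that
$|\S_n(\tau)|$ is P-recursive for every monotone $\tau$. For cycles the
opposite is true. The use of $G$-functions for this purpose is standard;
see for instance \cite{BRS}.

\begin{corollary}
If $\tau$ is a monotone pattern of length at least 3, then $c_n(\tau)$
is not P-recursive.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $F(t)=\sum c_n(\tau)t^n$ has radius of
convergence $t_0=d^{-2}$, and all its derivatives are bounded on
$[0,t_0)$. By Pringsheim's theorem it is singular at $t_0$.

If $c_n(\tau)$ were P-recursive, $F$ would be a $G$-function, since its
coefficients are exponentially bounded integers. By the theorems of
Chudnovsky and Katz (see \cite{And}), the minimal differential equation
of a $G$-function has only regular singularities, with rational
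exponents. Near $t_0$, $F$ would then be a finite sum of terms
$(t_0-t)^\alpha\log^j(t_0-t)\,g(t)$, with $\alpha$ rational and $g$
analytic. Such a sum has all its derivatives bounded only if it is
analytic at $t_0$.
\end{proof}

The \emph{maximum displacement} of $\pi\in\S_n(\tau)$ is
$\max|\pi(i)-i|$ if $\tau=\delta$, and $\max|\pi(i)-\rho(i)|$ if
$\tau=\iota$. For a uniform element of $\S_n(\tau)$, displacements are
on the scale $n^{1/2}$ \cite{HRS}. Conditioning on having one cycle
changes this scale.

\begin{corollary}
Let $\tau$ be a monotone pattern of length at least 3. There is a
constant $A$ such that, with probability $1-O(e^{-n^{1/3}})$, a uniform
cyclic element of $\S_n(\tau)$ has maximum displacement between
$n^{2/3}/A$ and $An^{2/3}$.
\end{corollary}

\begin{proof}
Encode the permutation by a pair $(x,y)$, so that its maximum
displacement is $D=\max|\sigma_{x,y}(i)-i|$. At least $|H_l(t)|$ steps
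pass between $t$ and $t+1$ in the same direction, so all heights are at
most $D$ in absolute value. By Proposition~\ref{upper}, at most
$d^{2n}e^{-cAn^{1/3}}$ cyclic permutations have $D\le n^{2/3}/A$.

A step from $i$ to $j$ with letter $l$ satisfies
$|Y_l(j)-Y_l(i)|=|H_l(i)|$. So if $D>An^{2/3}$, then either some height
exceeds $An^{2/3}/(2d)$ in absolute value, or some interval of $y$ of
length more than $An^{2/3}$ has a letter with frequency at most
$1/(2d)$. By (\ref{high}) and Chernoff's bound, this happens for
$O(d^{2n}e^{-cA^2n^{1/3}})$ pairs. Now take $A$ large, and divide by the
lower bound in Theorem~\ref{main}.
\end{proof}

The two constants in Theorem~\ref{main} are far apart, and we have not
proved that $n^{-1/3}\log(d^{2n}/c_n(\tau))$ converges. It would be
interesting to find its limit as a function of $d$.

\end{document}
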